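\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{On area and connectedness of stability zones in Novikov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that infinitely many stability zones of the surface $\cos x+\cos y+\cos z=0$ have area at least $\gamma|\ell|^{-5/2}$, where $\ell$ is the integral label of the zone and $\gamma>0$, and that infinitely many have at least $\gamma|\ell|$ connected components. This disproves the conjecture that zones have area $O(|\ell|^{-3})$ and are connected for large $\ell$. The conjecture also fails for a residual set of nearby functions. The proof is based on the Rips machine for two bands attached to a circle.
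\end{abstract}

\section{Introduction}

Let $f$ be a smooth function on $\T^3=\R^3/\Z^3$ and let $M=\{f=e\}$ be a regular level. For a covector $H$, the \emph{$H$-sections} of $M$ are the intersections of its preimage in $\R^3$ with the planes $H=\mathrm{const}$. If $M$ is the Fermi surface of a metal, these curves are the trajectories of electrons in the magnetic field $H$. In 1982 S.~P.~Novikov \cite{Nov} asked how they behave at infinity.

The basic results are due to A.~V.~Zorich \cite{Zor} and I.~A.~Dynnikov \cite{Dyn97,Dyn99}. We use them in the form given in \cite[Section~2]{DD}. Let $H$ be \emph{totally irrational}, that is, injective on $\Z^3$. Then one of three cases occurs.
\begin{enumerate}
\item \emph{Trivial case.} All components of all $H$-sections are compact.
\item \emph{Integrable case.} The unbounded components project into embedded two-dimensional tori, each made of a part of $M$ and of flat discs parallel to $\ker H$. The homology classes of these tori are $\pm\ell$ for one primitive integral covector $\ell$, the \emph{label} of $H$. Every regular unbounded component is a finitely deformed straight line of direction $\ell\times H$.
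\item \emph{Chaotic case.} The foliation defined by $H$ on $M$ has a minimal component of genus at least three.
\end{enumerate}
For given $f$ and $H$ the label is the same on all levels where it is defined (see \cite[Lemma~2.2]{DMN}).

\begin{definition}
The \emph{stability zone} $\D_\ell(M)$ is the closure in $\R P^2$ of the set of totally irrational directions with label $\pm\ell$. The zone $\D_\ell(f)$ is the closure of the union of the zones $\D_\ell(M)$ over the regular levels $M$ of $f$.
\end{definition}

For a generic function the zones are closed domains with piecewise smooth boundary, and their number is one or infinite \cite{Dyn99}. Little is known about an individual zone. It lies within distance $O(1/|\ell|)$ of its label (see \cite{DL05} and Lemma~\ref{near} below), so its area is $O(|\ell|^{-2})$. It need not be convex or simply connected \cite{DMN}. R.~De~Leo \cite{DL03} computed many zones of $\cos x+\cos y+\cos z$ numerically. De~Leo and Dynnikov \cite{DD} found all zones of a polyhedral model of its zero level. With three exceptions they are triangles, and their areas are of order $|\ell|^{-3}$. The following conjecture goes back to these two authors (see \cite{Dyn99,DD} and the survey \cite{DL17}; the wording is ours).

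\begin{conjecture}
The area of the zone with label $\ell$ is at most $\mathrm{const}\cdot|\ell|^{-3}$, where the constant depends only on the function or the surface. All zones with sufficiently large labels are connected.
\end{conjecture}

We show that both assertions are false, for surfaces as well as for functions. Consider the tight-binding dispersion law
$$f_t=t_1\cos2\pi x+t_2\cos2\pi y+t_3\cos2\pi z,$$
where $t_1,t_2,t_3$ are the sides of a non-degenerate triangle.

\begin{theorem}\label{main}
Let $\D_\ell$ denote the zones of the function $f_t$, or those of the surface $\{f_t=0\}$. There is $\gamma>0$ with the following properties.
\begin{itemize}
\item[(a)] For infinitely many $\ell$ the zone $\D_\ell$ has at least $\gamma|\ell|$ connected components.
\item[(b)] If the triangle is equilateral, or has an angle incommensurable with $\pi$, then for infinitely many $\ell$ the area of $\D_\ell$ is at least $\gamma|\ell|^{-5/2}$.
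\end{itemize}
\end{theorem}

The functions $f_t$ are very symmetric, but a genericity assumption does not save the conjecture.

\begin{theorem}\label{generic}
Each $f_t$ has a neighborhood in $C^\infty(\T^3)$ in which a residual set of functions $f$ has the following property. For every $\eta>0$, infinitely many zones $\D_\ell(f)$ have area greater than $|\ell|^{-5/2-\eta}$, and infinitely many have more than $|\ell|^{1-\eta}$ components. The same holds for the zones of the surface $\{f=0\}$, for a residual subset of a non-empty open set of functions.
\end{theorem}

\begin{remark}
Thus the best exponent in a general bound for the area lies between $2$ and $5/2$. We do not know its value.
\end{remark}

In section 2 we study systems of two partial rotations of a circle and find a family of labels that depends on three integers. In section 3 we show that such systems describe the sections of the surfaces close to $\{f_t=0\}$. Section 4 contains the proofs of the theorems. Disconnected zones appear because many triples of integers give the same label. Large zones appear when one of the integers, which normally changes rapidly with $H$, stays almost constant.

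\section{Systems of Two Partial Rotations}

Dynnikov \cite{Dyn08} reduced the study of plane sections in genus three to systems of partial isometries, or equivalently to band complexes. Our complexes consist of two bands attached to a circle, and they are close relatives of the double rotations of \cite{SIA}. We simplify them by transmissions, as in \cite{Dyn08}, and by collapses from free subarcs, which are moves of the Rips machine \cite{BF}. A.~Skripchenko \cite{Skr} applied such collapses to plane sections, following the widths and the lengths of the bands until the complex repeats its combinatorial type. We do the same, with a lattice vector in place of the length of a band.

Fix a covector $H$.

\begin{definition}
A \emph{system} $S=(A,B,C;I,J)$ consists of a basis $A,B,C$ of $\Z^3$ with $H(C)>0$ and of two intervals $I=[i_0,i_1)$, $J=[j_0,j_1)$ whose lengths lie strictly between $0$ and $H(C)$. We write $a=H(A)$, $b=H(B)$, $c=H(C)$. A \emph{hole} of $S$ is an interval $K$ such that $K+c\Z$ is the complement of $I+c\Z$.
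\end{definition}

Given $s\in\R$, we call $s+H(g)$ the \emph{height} of $g\in\Z^3$. The graph $\Gamma_s(S)$ has the vertex set $\Z^3/\Z C$. Each $g$ with height in $I$ gives an \emph{$A$-edge} from the class of $g$ to that of $g+A$. Each $g$ with height in $J$ gives a \emph{$B$-edge} from the class of $g$ to that of $g+B$. We place every vertex at its representative with height in $[0,c)$, so that the components of the graph become subsets of $\Z^3$.

\begin{definition}
The system $S$ has \emph{type} $\ell$, where $\ell$ is a primitive integral covector, if every graph $\Gamma_s(S)$ has a finite component and also an infinite component on which $\ell$ is bounded. The system $S$ \emph{reduces} to $S'$ if, for some $s_0$ and all $s$, each component of $\Gamma_{s+s_0}(S')$ is at a finite Hausdorff distance from a component of $\Gamma_s(S)$.
\end{definition}

If $S$ reduces to a system of type $\ell$, then $S$ has type $\ell$. The following \emph{trivial changes} are clearly reductions:
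\begin{itemize}
\item adding a multiple of $C$ to $A$ or $B$, or a multiple of $c$ to $I$ or $J$;
\item translating $I$ and $J$ by the same number;
\item replacing $(B,J)$ by $(-B,J+b)$, or exchanging $(A,I)$ with $(B,J)$.
\end{itemize}

\begin{lemma}\label{moves}
Let $K$ be a hole of $S$.
\begin{itemize}
\item[(a)] If $J$ is disjoint from $K+c\Z$, then $S$ reduces to $(A,B-A,C;I,J+a)$. If $J+b$ is disjoint from $K+c\Z$, then $S$ reduces to $(A,B+A,C;I,J)$.
\item[(b)] Let $A'=q_1A+q_2C$, $C'=r_1A+r_2C$ be a basis of $\Z A+\Z C$ with $q_1>r_1>0$ and $0<H(A')<H(C')\le c$. Suppose that $K$, $J$ and $J+b$ lie in one interval of length less than $H(C')$. Then $S$ reduces to the system $(A',B,C';I',J)$ with the hole $K$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) one end of every $B$-edge slides along an existing $A$-edge. This does not change the components.

For (b), take a half-open interval $T$ of length $H(C')$ that contains $K$, $J$ and $J+b$. Mark the vertices having a representative with height in $T$. They correspond bijectively to the vertices of the new graph. Both ends of every $B$-edge are marked, and so is the initial vertex of every missing $A$-edge.

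The vertices coming from one coset of $\Z A+\Z C$ form a line, ordered by the $A$-coordinate. The points of this coset with height in $T$ form a two-sided sequence whose steps are $A'$ or $A'-C'$. Both vectors have positive $A$-coordinate, so the sequence lists the marked vertices of the line in order. If the height of a marked vertex is not in $K$, the whole path to the next marked vertex is present, and we replace it by one edge. Otherwise only the first edge is missing, and we collapse the rest of the path to the next marked vertex. The result is the new graph.
\end{proof}

We describe the mutual position of $I$ and $J$ by the numbers
$$\theta=j_0+c-i_0,\qquad u=j_1+b-i_0,\qquad v=i_1+a-j_0-c,$$
$$d_1=u-\frac{a+b}2,\qquad d_2=v-\frac{a+b}2,\qquad d=|d_1|+|d_2|.$$
We call $S$ \emph{layered} if $a,b>0$ and $0<u<\theta<\theta+v<c$.

\begin{lemma}\label{collapse}
Let $S$ be layered and let $m\in\Z$. Put $\theta_m=\theta-ma$ and $G=mA-C$.
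\begin{itemize}
\item[(a)] If $H$ is totally irrational and $|\theta_m|+d<(a-b)/2$, then $S$ has the type $\ell$ given by $\ell(A)=1$, $\ell(B)=0$, $\ell(C)=m$.
\item[(b)] If $u,v<a$ and both $u-\theta_m$ and $\theta_m+v-a$ belong to $(0,b)$, then $S$ reduces to
$$\bigl(G,\ G+A,\ B;\ [\theta_m,u),\ [0,\theta_m+v-a)\bigr).$$
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $i_0=0$. The points of $g+\Z A$ with height in $[0,\theta+v)$ form a path of $A$-edges, which we call the \emph{run} $g_A$. The points of $g+\Z B$ with height in $[\theta-c,u)$ form a run $g_B$ of $B$-edges. The runs are non-empty, have bounded length and cover the graph. Distinct runs of the same kind are disjoint, since both intervals are shorter than $c$.

Runs of different kinds meet at the vertices with height in $[0,u)$ or in $[\theta,\theta+v)$. Put $U=[0,u)$ and $V=[\theta_m,\theta_m+v)$. Then the meetings are as follows:
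\begin{itemize}
\item $g_A$ meets $g_B$ when the height of $g$ is in $U$;
\item $g_A$ meets $(g+G)_B$ when the height of $g$ is in $V$.
\end{itemize}
In both parts of the lemma $u,v<a$, so an $A$-run has at most one meeting of each kind. We collapse the $A$-runs with one meeting, and regard those with two meetings as edges between $B$-runs. The $A$-runs without meetings are finite components.

In (a), the set $U\cup V$ lies in an interval shorter than $a$. Since the heights are dense, some $A$-run has no meetings. Moreover, every new edge joins $g_B$ to $(g+G)_B$, where the height of $g$ is in $U\cap V$. As $\ell(B)=\ell(G)=0$, the covector $\ell$ is bounded on each component. The interval $U\cap V$ is longer than $b$, so such an edge starts at every $B$-run. Hence there are infinite components.

In (b), the only non-empty intersections $U\cap(V-ia)$, $i\in\Z$, are $U\cap V=[\theta_m,u)$ and $U\cap(V-a)=[0,\theta_m+v-a)$. They give edges from $g_B$ to $(g+G)_B$ and to $(g+A+G)_B$, respectively. This is the graph of the new system.
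\end{proof}

These moves can be combined into a cycle that turns a layered system into a smaller layered system with the same $d_1$ and $d_2$. The cycle produces the labels that we need.

\begin{proposition}\label{cycle}
Let $S$ be layered and $H$ totally irrational. For integers $m,n$ put
\begin{equation}\label{param}
\eps=2b-a,\qquad \tau=2ma+(2n-1)b-2c,\qquad \delta=\theta-ma-\frac{a-b}2.
\end{equation}
Suppose that for an integer $k\ge2$
\begin{equation}\label{ineq}
\tau>0,\qquad 10k\eps<b,\qquad (k-1)\eps+\tau+d<\delta<k\eps-d.
\end{equation}
Then $S$ has the type $\ell$ given by
\begin{equation}\label{label}
\ell(A)=4k-1,\qquad \ell(B)=2k,\qquad \ell(C)=(4k-1)m+(2n-1)k.
\end{equation}
\end{proposition}

\begin{proof}
The inequalities \eqref{ineq} give $\tau+2d<\eps<b/20$ and $\eps<\delta<b/10$. Put
$$E=mA+nB-C,\qquad P=2B-A,\qquad W=2E-B,$$
so that $H(E)=(b+\tau)/2$, $H(P)=\eps$ and $H(W)=\tau$.

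We have $u,v<3b/2<a$, $u-\theta_m=b+d_1-\delta$ and $\theta_m+v-a=\delta+d_2$. Hence Lemma~\ref{collapse}(b) applies. After adding multiples of $B$ to the first two vectors, we get a system with the basis $(E,E-P,B)$, the second interval $[0,\delta+d_2)$ and the hole
$$K=\frac{b-\eps}2+[d_1,\delta).$$
The second interval lies in $[0,b/8)$, while $K\subset(0.4b,0.7b)$. So the first move of Lemma~\ref{moves}(a) applies, and it turns $E-P$ into $-P$. A trivial change gives the vector $P$ with the interval
$$Y=\frac{b+\tau}2-\eps+[0,\delta+d_2).$$
Now $K$, $Y$ and $Y+\eps$ lie in $(0.4b,0.7b)$. We apply Lemma~\ref{moves}(b) with $A'=W$, $C'=E$ and exchange the two bands. The result is
$$S'=\Bigl(P,\ W,\ E;\ Y,\ \frac{b-\eps}2+[\delta-H(E),d_1)\Bigr).$$
Its parameters are
$$\theta'=\delta+\frac{\eps-\tau}2,\qquad u'=\frac{\eps+\tau}2+d_1,\qquad v'=\frac{\eps+\tau}2+d_2.$$
Since $u',v'\in(0,\eps)$, $\theta'>\eps$ and $\theta'+v'<b/2$, the system $S'$ is layered. The last condition in \eqref{ineq} says exactly that $|\theta'-k\eps|+d<(\eps-\tau)/2$. By Lemma~\ref{collapse}(a), $S'$ has the type given by $\ell(P)=1$, $\ell(W)=0$, $\ell(E)=k$. This is \eqref{label}.
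\end{proof}

\section{Plane Sections of Tight-Binding Surfaces}

We now attach a system to every surface close to $\{f_t=0\}$ and every direction close to $H_0=(1,0,1)$. A similar description of sections by subgraphs of the square lattice was used for a polyhedron in \cite{DD}. In this section
$$A=(1,0,-1),\qquad B=(0,1,0),\qquad C=(0,0,1),\qquad H=(1+a,b,1).$$
We denote by $\pi\alpha_i$ the angle of the triangle opposite to the side $t_i$.

\begin{proposition}\label{model}
There are a neighborhood $\U$ of $f_t$ and systems $S(f,H)=(A,B,C;I,J)$, defined for $f\in\U$ and all small $a,b$, with the following properties.
\begin{itemize}
\item[(a)] If $H$ is totally irrational and $S(f,H)$ has type $\ell$, then $H$ has label $\ell$ for the surface $M=\{f=0\}$.
\item[(b)] The four endpoints of $I$ and $J$ depend smoothly on $(f,H)$. For fixed $H$ the map from $f$ to these endpoints is a submersion.
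\item[(c)] For $f=f_t$ we have $d_1=d_2=0$ and
$$|I|=1-|J|=\alpha_2-\alpha_3a+O(a^2+b^2).$$
\end{itemize}
\end{proposition}

\begin{proof}
By the triangle inequalities, the critical points of $f_t$ below the regular level $0$ are one minimum and three points of index one. So $M$ is a connected surface of genus three for $f$ close to $f_t$.

The lines $x\pm y\in\Z$ cut the $(x,y)$-plane into squares. We lift these squares to each plane $H=s$. The function $f_t$ is positive over the corners from $\Z^2$ and negative over the corners from $(\frac12,\frac12)+\Z^2$. For $H=H_0$ its restriction to a lifted line is
$$(t_1+t_2)\cos2\pi x+t_3\cos2\pi(s-x).$$
This sinusoid has exactly one zero on each side of a square, and the zero is simple. By compactness the same is true for all $(f,H)$ close to $(f_t,H_0)$ and all $s$.

The surface $f_t=0$ is tangent to $\ker H_0$ at its points with $\sin2\pi y=0$ and $t_1\sin2\pi x=t_3\sin2\pi z$. In other words, $y\in\frac12\Z$ and $t_1e^{2\pi ix}+t_3e^{-2\pi iz}=-t_2\cos2\pi y$. Modulo $\Z^3$ there are four such points:
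$$p_1=\Bigl(\frac{\alpha_3}2,\frac12,\frac{\alpha_1}2\Bigr),\qquad p_2=\Bigl(-\frac{\alpha_3}2,\frac12,1-\frac{\alpha_1}2\Bigr),$$
\begin{equation}\label{sym}
p_3=p_2+\frac{A-B}2-C,\qquad p_4=p_1+\frac{A-B}2.
\end{equation}
At each of them the Hessian of the restriction of $f_t$ to the plane, in the coordinates $x,y$, is $\pm4\pi^2t_2\,\mathrm{diag}(1,-1)$. Hence for nearby $(f,H)$ there are again exactly four tangency points $p_i(f,H)$. They are saddles and depend smoothly on $(f,H)$. The points $p_1,p_2$ lie over the interior of the square $Q_1$ centered at $(0,\frac12)$, and $p_3,p_4$ lie over the interior of the square $Q_2$ centered at $(\frac12,0)$. We put
$$I=[H(p_1),H(p_2)),\qquad J=[H(p_3),H(p_4)).$$
For $(f_t,H_0)$ these intervals are centered at $\frac12$ and $0$, respectively.

Let us prove (a). The topological picture of the set $f<0$ over $Q_1$ is $1$-periodic in $s$ and changes only at the endpoints of $I+\Z$. The same holds for $Q_2$ and $J+\Z$. So it is enough to find the pictures for $(f_t,H_0)$ and $s=0,\frac12$. There the function equals $(t_1\pm t_3)\cos2\pi x+t_2\cos2\pi y$. Its negative set consists of strips around the lines $x\in\frac12+\Z$ if $s=0$, and around the lines $y\in\frac12+\Z$ if $s=\frac12$.

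Consider a plane $H=s$ without tangency points. We have shown that over $Q_1$ the set $f<0$ is one disc joining the two negative corners if $s\in I+\Z$. Otherwise it consists of two discs, one at each of these corners. The same is true for $Q_2$ and $J$. Assign to the class of $g=(g_1,g_2,g_3)$ the corner $(\frac12-g_1,\frac12-g_2)$. Translation by $g$ changes $s$ to $s+H(g)$, so two corners are joined within a square exactly when they are joined by an edge of $\Gamma_s(S)$. Thus the components of the set $f<0$ in the plane correspond to those of $\Gamma_s(S)$, up to a bounded distance and the symmetry $g\mapsto-g$.

Let $S$ have type $\ell$. A finite component of the graph gives a closed leaf on $M$. It does not bound a disc in $M$, because all singularities are saddles. Hence the components of its complement have genus at most two, and the chaotic case is excluded.

Further, the set $f<0$ has an unbounded component contained in a strip $|\ell|\le\mathrm{const}$. One of its boundary curves is unbounded. Indeed, otherwise this component and the discs bounded by its boundary curves would cover the plane while staying in the strip. So we are in the integrable case. If $\ell'$ is the label, then $\ell$ vanishes on $\ell'\times H$. This means that $H$ vanishes on the integral vector $\ell\times\ell'$, and so $\ell'=\pm\ell$.

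At a tangency point $df=f_zH$. Differentiating the equation $f(p_i)=0$, we find that variations $\dot f,\dot H$ change the endpoint $H(p_i)$ at the rate
\begin{equation}\label{var}
\dot H(p_i)-\dot f(p_i)/f_z(p_i).
\end{equation}
Taking for $\dot f$ bump functions near the four points, we obtain (b).

Finally, translation by $(A-B)/2$ changes the sign of $f_t$. Hence for $f=f_t$ the relations \eqref{sym} hold for all $H$ near $H_0$. They give $u=v=(a+b)/2$ and $|I|+|J|=1$. The expansion of $|I|=H(p_2-p_1)$ follows from \eqref{var}.
\end{proof}

We also need the known estimate for the position of a zone (cf.\ \cite{DL05}), with a constant that is uniform in $f$.

\begin{lemma}\label{near}
If $\U$ is small enough, then $|\ell\times H|\le6|H|$ for all $f\in\U$ and $H\in\D_\ell(f)$.
\end{lemma}

\begin{proof}
On each circle parallel to a coordinate axis $f$ has exactly two critical points. So a level of $f$ meets such a circle at most twice, and the area of a regular level is at most $6$. The label is the integral of the unit normal over a torus made of a part of a level and of flat discs. The discs contribute a multiple of $H$, and the rest contributes a vector of length at most $6$.
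\end{proof}

\section{Main Results}

To prove both theorems at once, we allow an arbitrary basis $A,B,C$ of $\Z^3$. We normalize $H$ by $c=1$ and use $(a,b)$ as coordinates on $\R P^2$.

\begin{definition}
An \emph{$L$-chart} of a function $f\in\U$ is a family of systems with a fixed basis, defined for $0<a,b<1/L$, such that:
\begin{enumerate}
\item the functions $\theta,d_1,d_2$ of $(a,b)$ are $L$-Lipschitz, and $1/L\le\theta\le1-1/L$;
\item a totally irrational $H$ whose system has type $\ell$ has label $\ell$ for $M=\{f=0\}$.
\end{enumerate}
\end{definition}

A system of an $L$-chart is layered as soon as $d<(a-b)/2$. In particular, it is layered whenever \eqref{ineq} holds. In the next two propositions all constants, including the lower bound for $N$, depend only on $L$ and the basis. The letter $\gamma$ stands for various positive constants.

\begin{proposition}\label{area}
Let $f$ have an $L$-chart. Let $m,n$ be positive integers, put $N=4m+2n-1$, and let $w$ be the point $(a,b)$ where $\eps=N^{-2}$ and $\tau=0$ in \eqref{param}. Suppose that $N$ is large and
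\begin{equation}\label{res}
\Bigl|\theta(w)-\frac{4m+1}N\Bigr|\le\frac L{N^2},\qquad d(w)\le\frac1{N^3}.
\end{equation}
Then for some $\ell$ with $|\ell|\ge\gamma N^2$ the area of $\D_\ell(M)$ is at least $\gamma|\ell|^{-5/2}$.
\end{proposition}

\begin{proof}
We use $(\eps,\tau)$ as coordinates. By \eqref{param},
\begin{equation}\label{coord}
b=\frac{2+\tau+2m\eps}N,\qquad a=2b-\eps,\qquad |da\wedge db|=\frac{|d\eps\wedge d\tau|}N.
\end{equation}
Put $\mu=(4m+1)/(2N)$ and $\kappa=m(1-2\mu)+\frac12$. Substituting \eqref{coord} into the definition of $\delta$, we get
$$\delta=\theta-2\mu-\mu\tau+\kappa\eps.$$
By \eqref{res}, the number $2\mu\in(0,1)$ is bounded away from $0$ and $1$. Since $m=(2\mu N-1)/4$, we have $\gamma N\le\kappa\le N/16+\frac12$. Put
$$X=\kappa+N^2(\theta(w)-2\mu),$$
so that $|X-\kappa|\le L$.

The arcs $[\mu r,\mu r+r]$ with $r=\mu/4$ and with $r=1/2$ are at distance at least $\mu/8$ from each other in $\R/\Z$. So $X$ is at distance at least $\mu/16$ from one of them. For the corresponding $r$ there is an integer $k=\kappa+O(1)$ such that
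\begin{equation}\label{margin}
r-1+\frac\mu{16}\le X-k-\mu r\le-\frac\mu{16}.
\end{equation}

For $0<\rho<\mu/4$ consider the box
$$|N^2\eps-1|\le\rho,\qquad |N^2\tau-r|\le\rho.$$
By \eqref{coord}, its points are within distance $O(\rho N^{-2}+N^{-3})$ of $w$ in the coordinates $(a,b)$. Using the Lipschitz condition and $\kappa-k=O(1)$, we find that on the box
$$N^2(\delta-k\eps)=X-k-\mu r+O(\rho+N^{-1}),\qquad N^2d=O(\rho+N^{-1}).$$
If $\rho$ is a small constant and $N$ is large, \eqref{margin} gives the last condition in \eqref{ineq} on the whole box. The other two conditions hold as well, since $\rho<r$ and $10k\eps<1/N<b$.

By Proposition~\ref{cycle}, the box lies in the single zone $\D_\ell(M)$ with the label \eqref{label}. Its area in the coordinates $(a,b)$ is $4\rho^2N^{-5}$, while $\ell(C)=kN-m\ge\gamma N^2$.
\end{proof}

\begin{proposition}\label{comp}
There is a constant integer $k\ge2$ with the following property. Let $f$ have an $L$-chart, and let $w=(a_0,b_0)$ be the point with $b_0=1/N$ and $2b_0-a_0=1/(20kN)$. Suppose that $N$ is large and $d(w)\le N^{-3}$. Then for some $\ell$ with $|\ell|\ge\gamma N$ both $\D_\ell(M)$ and $\D_\ell(f)$ have at least $\gamma|\ell|$ components.
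\end{proposition}

\begin{proof}
We fix $k$ at the end; until then constants may depend on it. For a small constant $\rho$ and integers $0\le\nu\le\rho N$ put
$$m_\nu=\lfloor\theta(w)/a_0\rfloor+2k\nu,\qquad n_\nu=\lfloor(1-\theta(w))/b_0\rfloor-(4k-1)\nu.$$
These numbers are at least $\gamma N$. All pairs $(m_\nu,n_\nu)$ give the same label $\ell$ in \eqref{label}. For large $N$ it satisfies $\ell(C)\ge kN$ and $|\ell|=O(N)$.

For each pair we solve the equations $\delta=(k-\frac14)\eps$ and $\tau=\eps/2$. With $\Psi=\theta-(a-b)/2-(k-\frac14)\eps$ they read
$$a=\frac{\Psi}{m_\nu},\qquad b=\frac{1-\Psi+b/2+\eps/4}{n_\nu}.$$
The right-hand sides define a map with Lipschitz constant $O(1/N)$, which moves $w$ by $O((\nu+1)N^{-2})$. So it is a contraction of the disc of radius $1/(2N)$ about $w$, and its fixed point $w_\nu$ satisfies $|w_\nu-w|=O((\nu+1)N^{-2})$. If $\rho$ is small and $N$ is large, then $0<10k\eps<b$ and $d<\eps/4$ at $w_\nu$. Hence \eqref{ineq} holds near $w_\nu$, and $w_\nu\in\D_\ell(M)\subset\D_\ell(f)$. At this point
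\begin{equation}\label{sep}
m_\nu<\theta/a<m_\nu+1,
\end{equation}
because $\theta-m_\nu a=(a-b)/2+(k-\frac14)\eps$.

By Lemma~\ref{near}, the diameter of $\D_\ell(f)$ is at most an absolute constant times $1/|\ell|$. This zone contains $w_0$. So for large $N$ it lies in the disc of radius $R/(kN)$ about $w$, where $R$ depends only on the basis. On this disc $d\le N^{-3}+2LR/(kN)$. We choose $k$ so large that $b>0$ and $d<1/(4N)<(a-b)/2$ on the closed disc.

Suppose that $\theta/a$ is an integer at some point of the disc. By Lemma~\ref{collapse}(a), all nearby totally irrational directions have a label that vanishes on $B$. Since $\ell(B)=2k$ and the label does not depend on the level, this point is not in $\D_\ell(f)$. Thus the continuous function $\theta/a$ takes no integer values on $\D_\ell(f)$. By \eqref{sep}, the points $w_\nu$ lie in different components of both zones.
\end{proof}

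\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{model}, the systems $S(f_t,H)$ form an $L$-chart with $d=0$ for every large $L$. So (a) follows from Proposition~\ref{comp}.

For (b) we must verify \eqref{res}, with some $L$, for arbitrarily large $N$. When $d=0$ we have $\theta=|I|+(a-b)/2$. At the point $w$ of Proposition~\ref{area}, $a=4/N+O(N^{-2})$ and $b=2/N+O(N^{-2})$. Therefore
$$\theta(w)=\alpha_2+\frac{1-4\alpha_3}N+O(N^{-2}).$$
So it is enough to find infinitely many odd $N>0$ and integers $m$ with
$$N\alpha_2-4\alpha_3-4m=O(1/N).$$
The integers $m$ and $n=(N+1-4m)/2$ are then positive for large $N$.

If some $\alpha_i$ is irrational, we may assume after permuting the coordinates that it is $\alpha_2$. Chebyshev's theorem \cite[Theorem~440]{HW} states that for irrational $\xi$ and real $\beta$ the inequality $|j\xi-m-\beta|<3/j$ has integral solutions $j,m$ with arbitrarily large $j$. We take $\xi=\alpha_2/2$, $\beta=\alpha_3-\alpha_2/4$ and $N=2j+1$.

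For the equilateral triangle we exchange the two bands and use the systems $(B,A,C;J,I-1)$. This exchanges $a$ with $b$ and $u$ with $v$, so again $d=0$. In the new coordinates
$$\theta=\frac23+\frac b3+\frac{a-b}2+O(a^2+b^2),\qquad \theta(w)=\frac{2N+5}{3N}+O(N^{-2}).$$
Take $n=m$. Then $N=6m-1$ and $(2N+5)/3=4m+1$, which gives \eqref{res}.
\end{proof}

\begin{remark}
For $\cos x+\cos y+\cos z$ the large zones found above have the labels
$$\ell=(6km-m+k,\ 4k-1,\ 6km-m-k),\qquad k=m/3+O(1),$$
one for each sufficiently large $m$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{generic}]
Call $f\in\U$ \emph{marginal} if, for some $H$ and $m$, the system $S(f,H)$ is layered, $u,v<a$, and both numbers
$$F_1=u+v-a-b=|I|+|J|-1,\qquad F_2=\theta-ma-u+b$$
vanish. This is the limit case of Lemma~\ref{collapse}(b) in which the hole and the second interval of the new system shrink to points.

\emph{Step 1. Existence of marginal functions.} Fix a large $m$ and consider the quadrilateral
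$$\frac{\alpha_2}{2m}\le a\le\frac{2\alpha_2}m,\qquad \frac a3\le b\le\frac{2a}3.$$
For $f_t$ the systems on it are layered, $u,v<a$, and $F_2$ has opposite signs on the two sides $a=\mathrm{const}$. These properties persist for nearby $f$. Also $F_1=0$ identically for $f_t$. We use the Poincar\'e--Miranda theorem: two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite sides.

As $e$ increases, the set $f_t-e<0$ grows, and so do $I$ and $J$. By \eqref{var} they grow strictly. Fix a small $e_0>0$. For all $f$ close enough to $f_t$, the values of $F_1$ for $f-e_0$ and for $f+e_0$ have opposite signs on the quadrilateral. Apply the theorem in the variables $(a,e)$, with $b=a/2$. It shows that every $f$ near $f_t$ differs from a marginal function by a constant.

The tangency point $p_1(f_t,H)$ determines $H$. So it runs over two disjoint compact sets when $H$ runs over the sides $b=a/3$ and $b=2a/3$. Take a smooth function $\varphi$ that equals $1$ on the first set, $-1$ on the second, and $0$ near $p_2,p_3,p_4$. By \eqref{var}, for small $\lambda>0$ and all $f$ close enough to $f_t+\lambda\varphi$, the function $F_1$ has opposite signs on these two sides. Hence all such $f$ are marginal, and the marginal functions contain a non-empty open set.

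\emph{Step 2. Charts near a marginal function.} Let $f$ be marginal. Denote by $S_1$ the degenerate system given by the formula of Lemma~\ref{collapse}(b), and by $A_1,B_1,C_1$ its basis. The three numbers $H(A_1),H(B_1),H(C_1)$ and the four endpoints of $S_1$ are obtained from those of $S(f,H)$ by an invertible linear map. By Proposition~\ref{model}(b), all nearby values of these seven numbers are realized, up to a common factor, by nearby pairs $(f,H)$. If the hole $K$ and the second interval $J_1$ of $S_1$ then have positive lengths, $S(f,H)$ reduces to $S_1$.

Take a large prime $q$. We can find a pair $(f_*,H_*)$, as close to the given one as we wish, for which
$$H_*(C_1)=1,\qquad H_*(A_1)=\frac pq,\qquad H_*(B_1)\in\frac1q\Z,\qquad |K|=\frac1{2q},$$
where $q\nmid p$ and $J_1$ is a translate of $K$ by a multiple of $1/q$.

Modulo $1$, repeated shifts by $p/q$ bring $J_1$ onto $K$. Before that, the shifted interval stays at distance at least $1/(2q)$ from $K+\Z$. The same is true for $J_1+H_*(B_1)$. Thus the two moves of Lemma~\ref{moves}(a) and trivial changes lead to a system whose second interval is $K$ and whose second vector $B'$ satisfies $H_*(B')=0$. Now put
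$$A'=qA_1-pC_1,\qquad C'=r_1A_1+r_2C_1,\qquad r_1p+r_2q=1,\quad 0<r_1<q.$$
Then $H_*(A')=0$ and $H_*(C')=1/q=2|K|$.

For all $(f,H)$ near $(f_*,H_*)$ with $H(A')>0$, the same sequence of moves is allowed and can be followed by Lemma~\ref{moves}(b). So $S(f,H)$ reduces to a system with the basis $A',B',C'$. We normalize it by $H(C')=1$. Its parameters are smooth in a full neighborhood of $(f_*,H_*)$, and at this pair they are
$$a=b=0,\qquad \theta=\tfrac12,\qquad d_1=d_2=0.$$
Consequently all $f$ near $f_*$ have $L$-charts with a common basis and a common $L$.

Our moves only permute the four endpoints and add values of $H$ to them. So, by Proposition~\ref{model}(b) and the implicit function theorem, the values of $\theta,d_1,d_2$ at any one point near $(0,0)$ can be changed independently, by a perturbation of $f_*$ of the same order as the change. Take $n=2m$, so that $(4m+1)/N\to\frac12$. We obtain functions $f_N\to f_*$ for which both left-hand sides in \eqref{res} vanish. Then Proposition~\ref{area} applies to all functions in a neighborhood of $f_N$. In the same way we get a sequence tending to $f_*$ such that Proposition~\ref{comp}, with $N\to\infty$, applies in a neighborhood of each of its terms.

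\emph{Step 3. Conclusion.} For $j\ge1$ let $O_j$ be the interior of the set of functions that have a zone with $|\ell|>j$ and area greater than $|\ell|^{-5/2-1/j}$. Let $O_j'$ be the interior of the set of functions that have a zone with $|\ell|>j$ and more than $|\ell|^{1-1/j}$ components. Here we may take either the zones of $f$ or those of $\{f=0\}$. The constants in Step 2 do not depend on $N$. So in both versions every marginal function lies in the closure of each $O_j$ and each $O_j'$.

By Step 1, in the version for surfaces these open sets are all dense in one non-empty open set. In the version for functions they are invariant under adding constants, and therefore dense in a neighborhood of $f_t$. Their intersection is the required residual set.
\end{proof}

\end{document}
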